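# Qubit dephasing by spectrally diffusing two-level systems to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-level systems (TLSs) close to resonance with a qubit dephase it when their energies diffuse. Matityahu, Shnirman and Schechter estimated this effect to second order in the fluctuations and up to numerical factors. We derive the dephasing law of their model to all orders, with an error bound that is uniform in the diffusion process and in the modulation of the qubit frequency. We also show, at arbitrary coupling, that the sample-averaged Ramsey signal is exactly the golden-rule exponential. The dephasing exponent therefore never exceeds the relaxation exponent, and modulation does not lengthen the averaged Ramsey decay. Modulation does reduce the dephasing left after erasure detection. A sinusoid of amplitude $A$ reduces it at best as $1/A$, while a single shaped sweep reduces it as $1/A^2$. For slow diffusion, we prove that this sweep is asymptotically optimal.

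## I. Introduction

A defect that is nearly resonant with a superconducting qubit absorbs its energy and shifts its frequency. Thermally switching neighbors make the energy of such a "quantum TLS" wander [2], so both effects fluctuate. Recent measurements trace correlated excursions of relaxation and dephasing to this motion [3]. The dephasing matters most for erasure qubits, in which relaxation is detected and removed [4].

Matityahu, Shnirman and Schechter [1] considered an ensemble of such TLSs with couplings up to $g_{\max}$, linewidth $\gamma$ and typical level spacing $\delta$. The energies diffuse over a span $\mu\gg\gamma$ in a time $1/R$. For the pure dephasing factor $D(t)$ they estimated

$$
-2\ln D\sim\frac{g_{\max}^4}{\delta}\times
\begin{cases}
t^2/\gamma, & Rt\ll\gamma/\mu,\\
(t/\mu R)\ln(\mu Rt/\gamma), & \gamma/\mu\ll Rt\ll1,\\
(t/\mu R)\ln(\mu/\gamma), & Rt\gg1.
\end{cases}\tag{1}
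$$

A modulation $A\cos\Omega t$ of the qubit frequency multiplies this by $\sum_mJ_m^4(A/\Omega)$, which they estimated as $\Omega/A$. The derivation keeps two cumulants, assumes slow diffusion and fast modulation, and gives no error bound. Subsequent theory has treated a single TLS in detail [5]. To our knowledge, Eq. (1) is still the best available law for the ensemble.

Our main result replaces it by

$$
-2\ln D(t)\simeq\Lambda(t)\equiv\int dN\left[\big\langle|e^{-\Phi(t)}|^2\big\rangle-\big|\langle e^{-\Phi(t)}\rangle\big|^2\right].\tag{2}
$$

Here $\Phi$ is the time-integrated complex decay rate due to one TLS, $dN$ is the TLS density, and the brackets average over the diffusion. The error is bounded in Eq. (12), for any diffusion process and any waveform. We then obtain three further results.

1. The averaged Ramsey signal is exactly $e^{-\Gamma t/2}$, with $\Gamma$ the golden-rule rate. Hence $-\ln D\le\Gamma t/2$, a bound that Eq. (1) violates when the TLSs are sparse.
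2. One closed formula, Eq. (15), contains all three lines of Eq. (1) with their prefactors and crossovers. The first two lines are resummed to all orders in Eq. (17).
3. For slow diffusion and large rms amplitude $A$, the best suppression factor over all waveforms is $16\gamma\mu/9A^2$.

## II. Theoretical framework

### A. The model

We use the Hamiltonian of Ref. [1] in the rotating-wave approximation, with the quantum TLSs initially in their ground states. The amplitudes for the excitation to be in the qubit or in TLS $n$ obey

$$
\dot a=-\frac i2\sum_ng_nb_n,\qquad
\dot b_n=-\big[\gamma_n+i(\Delta_n+x_n(t)-f(t))\big]b_n-\frac i2g_na,\tag{3}
$$

with $a(0)=1$ and $b_n(0)=0$. Here $\Delta_n$ is the bare detuning and $x_n(t)$ is the spectral diffusion. The modulation $f(t)$ is any bounded function chosen without knowledge of the sample.

The TLSs form a Poisson ensemble with density $dN=\nu(dg,d\gamma)\,d\Delta$, where $g\le g_{\max}$ and $\gamma\ge\gamma_0>0$. The processes $x_n$ are independent and locally integrable, and their law does not depend on $\Delta_n$. To define the flat band, we multiply $dN$ by $B^2/(B^2+\Delta^2)$ and let $B\to\infty$ at the end. We drop the index $n$ under $\int dN$.

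The ensemble enters our bounds through the following constants, assumed finite:

$$
\Gamma=\frac\pi2\int g^2d\nu,\qquad
\sigma^2=\frac\pi{16}\int\frac{g^4}{\gamma}d\nu,\qquad
\lambda=\sup\frac{g^2}{4\gamma},\qquad
\eta=\frac{\Gamma+\lambda}{\gamma_0}.\tag{4}
$$

The *standard ensemble* of Refs. [1,6] has a common $\gamma$ and $d\nu=\delta^{-1}\sqrt{1-g^2/g_{\max}^2}\,dg/g$. For it,

$$
\Gamma=\frac{\pi g_{\max}^2}{6\delta},\qquad
\sigma^2=\frac{\pi g_{\max}^4}{120\gamma\delta}=\frac{3\delta}{10\pi\gamma}\Gamma^2.\tag{5}
$$

### B. Qubit relaxation and decoherence

Eliminating $b_n$ gives $\dot a(u)=-\int_0^uK(u,s)a(s)\,ds$, where $K=\sum_nk_n$ and

$$
k_n(u,s)=\frac{g_n^2}{4}\exp\Big\{-\int_s^u\big[\gamma_n+i(\Delta_n+x_n-f)\big]dv\Big\}.\tag{6}
$$

Define

$$
C_n(u)=\int_0^uk_n(u,s)\,ds,\qquad \Phi_n(t)=\int_0^tC_n(u)\,du.
$$

The function $C_n$ is the complex rate of Ref. [1] before slow diffusion or fast modulation is assumed.

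Brackets denote the average over experimental runs, that is, over the $x_n$. An overbar denotes the average over samples, and $\|X\|^2=\overline{\langle|X|^2\rangle}$. The excited population, the squared Ramsey contrast and the dephasing factor are

$$
P=\overline{\langle|a|^2\rangle},\qquad S=\overline{|\langle a\rangle|^2},\qquad D^2=S/P.\tag{7}
$$

This is the definition of Ref. [1], with numerator and denominator each averaged over samples. Section III B shows that both are self-averaging when $\mu\gg\gamma$ and $\eta\ll1$.

### C. Spectral diffusion

We call the diffusion *Lorentzian of width at least $\mu$* if, for every weight $h(u)\ge0$ (delta functions included),

$$
\Big\langle e^{-i\int h\,x\,du}\Big\rangle=e^{-\int h(u)\mu(u)\,du},\qquad\mu(u)\ge\mu.\tag{8}
$$

Two examples are built from a Cauchy flight $L(u)$, whose increments are independent and Lorentzian. In both, $x(0)$ is independent of $L$ and Lorentzian of width $\mu$.

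- **Klauder–Anderson process** [2]: $x(u)=x(0)e^{-Ru}+\int_0^ue^{-R(u-v)}dL(v)$, where the width of $L$ grows at the rate $\mu R$. This process is stationary. Its increment over a time $s$ has width $2\mu(1-e^{-Rs})\le\alpha s$, with $\alpha=2\mu R$.
- **Free flight**: $x(u)=x(0)+L(u)$, where the width of $L$ grows at a rate $\alpha$. Reference [1] uses this form, with $\alpha=\mu R$, for $Rt\ll1$.

In both cases $\int hx\,du$ is a positive linear combination of independent Lorentzian variables. Their widths add, which gives Eq. (8) with $\mu(u)=\mu$ and $\mu(u)=\mu+\alpha u$, respectively.

## III. Analysis

### A. The averaged amplitude

For arbitrary coupling strength, diffusion process and waveform, Appendix A proves

$$
\overline{\langle a(t)\rangle}=e^{-\Gamma t/2}.\tag{9}
$$

The Cauchy–Schwarz inequality and $|a|\le1$ then give

$$
e^{-\Gamma t}\le S\le P\le1,\qquad -\ln D(t)\le\Gamma t/2.\tag{10}
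$$

For Lorentzian diffusion there is also an identity for each sample: $\langle a(t)\rangle$ equals the amplitude for nondiffusing TLSs of widths $\gamma_n+\mu(u)$. In the Klauder–Anderson model, the Ramsey signal is thus independent of $R$. Moreover,

$$
\overline{\big|\langle a\rangle-e^{-\Gamma t/2}\big|^2}=S-e^{-\Gamma t}\le\sigma_\mu^2t^2,\qquad
\sigma_\mu^2=\frac\pi{16}\int\frac{g^4\,d\nu}{\gamma+\mu}.\tag{11}
$$

### B. The dephasing law to all orders

For any diffusion process and waveform, Appendix B proves

$$
\Big|\arccos D(t)-\arccos e^{-\Lambda(t)/2}\Big|\le\arcsin\!\big(\eta\,\sigma t\,e^{\Gamma t/2}\big),\tag{12}
$$

provided the argument on the right is less than one. For weak dephasing, Eq. (12) compares $\sqrt{-2\ln D}$ with $\sqrt\Lambda$. Without modulation and for slow diffusion, these are of order $\sigma t$, so the relative error is of order $\eta$. Equation (2) becomes exact as $\eta\to0$ at fixed $\Gamma t$ and $\sigma t$, however large $\lambda t$ is.

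The second-order exponent of Ref. [1] is $\chi(t)=\int dN\,\langle|\Phi-\langle\Phi\rangle|^2\rangle$. It satisfies

$$
\max\Big\{(1-\lambda t)_+^2,\ \tfrac12e^{-2\lambda t}\Big\}\,\chi\ \le\ \Lambda\ \le\ \chi.\tag{13}
$$

The second-order law is therefore an upper bound on $\Lambda$, and it is accurate when $\lambda t\ll1$.

For Lorentzian diffusion, the sample-to-sample standard deviation of $\langle|a|^2\rangle$ is at most $(e^{4\sigma_\mu^2t^2}-1)^{1/2}+2\eta\sigma t$. Together with Eq. (11), this shows that Eq. (7) describes a typical single sample when $\mu\gg\gamma$ and $\eta\ll1$.

### C. Evaluation of the dephasing factor

Let all TLSs have the same $\gamma$ and the same diffusion law, and set $f=0$. We may replace $\Phi$ by

$$
\Phi^{\rm ad}=\frac{g^2}{4}\int_0^t\frac{du}{\gamma+i[\Delta+x(u)]}.
$$

This changes each of $\sqrt\Lambda$ and $\sqrt\chi$ by at most

$$
\Big(\frac1{\gamma t}+\frac{\sqrt\alpha}{\gamma}\Big)\sigma t.\tag{14}
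$$

The formulas below are exact for $\Phi^{\rm ad}$ and are derived in Appendix C.

**Second order, all times.** For the Klauder–Anderson process with any ratio $\mu/\gamma$,

$$
\chi(t)=\frac{2\sigma_\mu^2}{R^2}\Big[Rt\ln\Big(1+\frac\mu\gamma\Big)-\mathrm{Li}_2(q)+\mathrm{Li}_2\big(qe^{-Rt}\big)\Big],\qquad q=\frac{\mu}{\gamma+\mu}.\tag{15}
$$

For the standard ensemble with $\mu\gg\gamma$, this reduces to the three lines of Eq. (1) with the prefactors $\pi/120$, $\pi/60$ and $\pi/60$.

**All orders, free flight.** Here

$$
\Lambda_0(t)-\sigma_\mu^2t^2\le\Lambda(t)\le\Lambda_0(t),\tag{16}
$$

where $\Lambda_0$ is independent of $\mu$ and has the Laplace transform

$$
\int_0^\infty e^{-pt}\Lambda_0\,dt=\frac{\pi}{2p^2}\int d\nu\,\frac{g^2\,Y}{1+Y},\qquad
Y=2\beta\,\frac{U(\beta+1,1,2\gamma p/\alpha)}{U(\beta,0,2\gamma p/\alpha)}.\tag{17}
$$

In this formula $\beta=g^2/4\alpha$, and $U$ is Tricomi's confluent hypergeometric function.

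Two limits are explicit. For $\alpha\to0$, the standard ensemble gives

$$
\Lambda_0=\Gamma t\Big[1-{}_2F_2\big(\tfrac12,1;2,\tfrac52;-\kappa\big)\Big],\qquad
\kappa=\frac{g_{\max}^2t}{2\gamma}=\frac{3\delta}{\pi\gamma}\Gamma t.\tag{18}
$$

This equals $\sigma^2t^2$ for $\kappa\ll1$ and approaches $\Gamma t\,[1-\tfrac32\sqrt{\pi/\kappa}\,]$ for $\kappa\gg1$. When $\ell=\ln(\alpha t/\gamma)\to\infty$ at fixed $\beta\ell$,

$$
\Lambda_0\simeq\frac{\pi t}{2}\int d\nu\,g^2\,\frac{2\beta\ell}{1+2\beta\ell}.\tag{19}
$$

The $t\ln t$ law in Eq. (1) is the first term of this geometric series.

## IV. Discussion

We begin without modulation. Reference [1] takes Eq. (1) to hold whenever $-2\ln D\lesssim1$, because many TLSs lie within the diffusion span. Equation (18) shows that the expansion parameter is instead $\kappa$, which does not involve $\mu$. For $\mu\gg\delta\gg\gamma$, the second-order exponent reaches unity at $\Gamma t\sim\sqrt{\gamma/\delta}$. At that time the true exponent is at most $\Gamma t\ll1$. The crossing of the dephasing and relaxation exponents sketched in Fig. 2 of Ref. [1] is likewise excluded by Eq. (10).

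The prefactors matter as well. For the parameters of that figure, $\eta\approx0.03$ and $\delta/\gamma=1.6$. At $\Gamma t=1$, Eq. (18) gives $\Lambda_0\approx0.125$, while the estimate $(\Gamma t)^2\delta/\gamma$ gives $1.6$.

The violation of $T_2=2T_1$ found in Ref. [1] is real, but its origin is in the population. By Eq. (11), the contrast decays as $e^{-\Gamma t/2}$ when $\mu\gg\gamma$. The population $P\simeq e^{-\Gamma t}/D^2$ decays more slowly than $e^{-\Gamma t}$, because runs with no resonant TLS survive longer.

No waveform can raise $S$ by more than $\sigma_\mu^2t^2$, which is smaller than $\sigma^2t^2$ by the factor $\gamma/(\gamma+\mu)$. Modulation therefore restores $T_2=2T_1$ by shortening the apparent $T_1$.

For erasure qubits, $D$ itself is the figure of merit. Consider a dual-rail qubit with uncoupled rails and independent baths. Conditioned on no loss, its coherence normalized by the two populations is $D_1D_2$. It is then useful to ask which waveform suppresses the dephasing best.

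Take a common $\gamma$, and let the shifts $x_n$ be constant within each run and Lorentzian of width $\mu$. Then $\chi=\sigma^2t^2\mathcal F[f]$ exactly, with

$$
\mathcal F[f]=2\gamma\int_0^te^{-2\gamma\tau}\big(1-e^{-2\mu\tau}\big)|G(\tau)|^2d\tau,\qquad
G(\tau)=\frac1t\int_\tau^te^{i\int_{u-\tau}^uf\,dv}\,du.\tag{20}
$$

For a sinusoid with $\Omega\gg\gamma+\mu$ and $\gamma t\to\infty$, this reproduces the factor $\sum_mJ_m^4$ of Ref. [1]. Appendix D proves the following three statements.

*Sinusoids.* In the limit $\gamma t\to\infty$, every sinusoid of large amplitude $A$ has $\mathcal F\ge c/A$. The constant $c>0$ depends only on $\gamma$ and $\mu$, so no choice of $\Omega$ improves this scaling.

*Lower bound.* Every waveform with $t^{-1}\int_0^tf^2du\le A^2$ satisfies, for $A\gg\gamma+\mu$,

$$
\sqrt{\mathcal F}\ \ge\ \frac{4\sqrt{\gamma\mu}}{3A}\Big[1-O\Big(\big(\tfrac{\gamma+\mu}{A}\big)^{1/3}\Big)\Big]-\frac1{\gamma t}.\tag{21}
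$$

*Optimal waveform.* Sweep $f$ once per run, monotonically from $-\sqrt6A$ to $\sqrt6A$. Let the time spent near each value of $f$ be proportional to $(1-f^2/6A^2)^{3/2}$. This waveform has rms amplitude $A$, and

$$
\lim_{\gamma t\to\infty}\mathcal F\le\frac{16\,\gamma\mu}{9A^2}.\tag{22}
$$

Equations (21) and (22) fix the asymptotic optimum of $\chi$, including its constant. By Eq. (13), the upper bound holds for $\Lambda$ as well, and the lower bound holds for $\Lambda$ up to a factor independent of $A$.

The extra power of $A$ has a simple origin. A wide, smooth sweep absorbs almost equally from a TLS before and after it shifts by $\mu$. A sinusoid has sharp spectral features, either sidebands or turning points, which remain sensitive to such a shift.

The gain survives diffusion during the run, up to a logarithm. For the Klauder–Anderson process and the linear sweep $f(u)=A(2u/t-1)$,

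$$
\chi\le\sigma^2t^2\,\frac{4\gamma\mu(1+Rt)}{A^2}\Big[\frac12+\ln\Big(1+\frac A{2\gamma}\Big)\Big],\tag{23}
$$

up to the error (14) in $\sqrt\chi$. The errors in Eqs. (12) and (14) are absolute. In particular, Eq. (12) resolves suppression factors only down to about $\eta^2e^{\Gamma t}$.

## V. Conclusions

We have replaced the second-order estimate (1) by an all-order law with a proven error bound. The Ramsey signal obeys an exact identity, which limits the size of the dephasing and shows what modulation can achieve. The best modulation gains a full power of the amplitude over a sinusoid.

Several ingredients come from earlier work. Replacing a Lorentzian energy shift by a damping is Lloyd's device [7], which we apply to time-dependent shifts and to the band itself. The static, unmodulated case of Eq. (9) reflects the known Cauchy law for a Poisson sum of resonances [8]. The Poisson product average and the resulting $\sqrt t$ decay of $\ln P$ go back to Förster [9]. Lévy flights with a point sink were studied in Ref. [10], and the Fourier reduction in Appendix C is familiar from the stability theory of Benjamin–Ono solitons [11]. The profile $(1-y^2)^{3/2}$ is known from fractional thin-film equations [12].

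Second-order correlators for the related frequency noise of resonators were computed in Refs. [13,14]. Stabilization of $T_1$ by modulation or by control of the TLSs was proposed in Refs. [15,16] and has been demonstrated with electric fields [17].

Our results assume a flat band and independent diffusion of different TLSs, and they concern free evolution without echo pulses. Equations (9), (10), (12) and (13) allow any distribution of thermal switching rates. The closed forms use the two processes of Sec. II C with uncut Lorentzian tails. For $Rt\gtrsim1$ we have a closed form only at second order, together with the bounds (13).

## Appendix A: The averaged amplitude

We use Campbell's formulas for a Poisson ensemble [18]:

$$
\overline{\Big\langle\prod_nF_n\Big\rangle}=\exp\int dN\,\langle F-1\rangle.\tag{A1}
$$

The joint cumulants of sums over $n$ are the integrals $\int dN\langle\cdots\rangle$ of the corresponding products. At finite $B$, the sum $\sum_ng_n^2$ is finite almost surely.

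**Stability.** Let $z(u)$ be a trial amplitude with $z(0)=1$, and let $r(u)=\dot z(u)+\int_0^uK(u,s)z(s)\,ds$ be its residual. Define trial TLS amplitudes from $z$ through the second equation in (3). The difference $(e,e_n)$ between the trial and true amplitudes satisfies

$$
\frac d{du}\Big(|e|^2+\sum_n|e_n|^2\Big)=-2\sum_n\gamma_n|e_n|^2+2\,\mathrm{Re}(e^*r).
$$

Hence $|a(t)-z(t)|\le\int_0^t|r|\,du$ in every realization, and

$$
\|a(t)-z(t)\|\le\int_0^t\|r(u)\|\,du.\tag{A2}
$$

This also holds for time-dependent widths $\gamma_n(u)\ge0$.

**Lorentzian averages.** The Dyson series for $a$ in powers of $K$ converges absolutely, since $|K|\le\sum_ng_n^2/4$. Each term contains $x_n$ only through $e^{-i\int h_nx_n}$, where $h_n\ge0$ is a sum of indicator functions of time intervals. By Eq. (8), averaging replaces $ix_n$ by $\mu(u)$ in every term. This proves the identity for each sample stated in Sec. III A.

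The same argument applies to products of the $k_n$ that contain no complex conjugates. In particular, $\langle e^{-\Phi_n}\rangle=e^{-\langle\Phi_n\rangle}$.

It also applies to the detunings. At finite $B$, the ensemble has density $\pi B\,d\nu$, and each $\Delta_n$ is an independent Lorentzian variable of width $B$. Averaging such a product over the detunings therefore amounts to

$$
\Delta_n\to0,\qquad\gamma_n\to\gamma_n+B.\tag{A3}
$$

**Proof of Eq. (9).** Apply (A3) to $a$, and take $z(u)=e^{-\Gamma u/2}$. The mean residual is

$$
-\frac\Gamma2z(u)+\frac\pi4\int d\nu\,g^2\int_0^uBe^{-(B+\gamma)\tau}\Big\langle e^{-i\int_{u-\tau}^u(x-f)\,dv}\Big\rangle z(u-\tau)\,d\tau.\tag{A4}
$$

It is bounded by $\Gamma$ and tends to zero for every $u>0$ as $B\to\infty$. The variance of the residual is at most $\pi B\int d\nu\,(g^2/4B)^2$, which also tends to zero. Equation (A2) now gives Eq. (9).

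**Proof of Eq. (11).** Use the same trial function for the amplitude $\langle a\rangle$, without averaging over the detunings first. The mean residual has the form (A4) and again vanishes. By Plancherel's theorem in $\Delta$, the variance is

$$
\int dN\,\Big|\int_0^u\langle k(u,s)\rangle z(s)\,ds\Big|^2\le2\pi\int d\nu\,\frac{g^4}{16}\int_0^\infty e^{-2(\gamma+\mu)\tau}d\tau=\sigma_\mu^2.
$$

Equations (A2) and (9) give Eq. (11). The same Plancherel estimate yields

$$
\int dN\,\langle|C|^2\rangle\le\sigma^2,\qquad\int dN\,|\langle\Phi\rangle|^2\le\sigma_\mu^2t^2.\tag{A5}
$$

The first of these holds for arbitrary diffusion.

## Appendix B: Error bound for the dephasing law

Take the trial function $z(t)=\exp[-\sum_n\Phi_n(t)]$. With $\psi_n(u)=\exp[-i\int_0^u(\Delta_n+x_n-f)\,dv]$,

$$
2\,\mathrm{Re}\,\Phi_n=\frac{g_n^2}4\int_0^t\!\!\int_0^te^{-\gamma_n|u-s|}\psi_n(u)\psi_n^*(s)\,du\,ds\ge0,
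$$

because the kernel $e^{-\gamma_n|u-s|}$ is positive definite. Thus $|z|\le1$. We also have $|C_n|\le\lambda$ and $|\Phi_n|\le\lambda t$.

Let $\mathcal C=\sum_nC_n$, so that $\dot z=-\mathcal Cz$. The residual is

$$
r(u)=\int_0^uK(u,s)[z(s)-z(u)]\,ds=\int_0^uz(v)\,\mathcal C(v)\,\mathcal Q(u,v)\,dv,\tag{B1}
$$

where $\mathcal Q=\sum_nQ_n$ and $Q_n(u,v)=\int_0^vk_n(u,s)\,ds$. By Eq. (6), $|Q_n(u,v)|=e^{-\gamma_n(u-v)}|C_n(v)|$.

Rule (A3) gives

$$
\big|\overline{\langle\mathcal C\rangle}\big|\le\frac\Gamma2,\qquad
\big|\overline{\langle\mathcal Q\rangle}\big|\le\frac\Gamma2e^{-B(u-v)}.
$$

The mean of $\mathcal Q$ therefore contributes $O(1/B)$ to $\|r\|$ and can be dropped. The same rule shows that $\int dN\langle C^2\rangle$ and $\int dN\langle Q^2\rangle$ are $O(1/B)$.

For a centered Poisson sum $X$ of terms $\xi_n$, the cumulant formula gives

$$
\overline{\langle|X|^4\rangle}=2\Big(\int dN\langle|\xi|^2\rangle\Big)^2+\Big|\int dN\langle\xi^2\rangle\Big|^2+\int dN\langle|\xi|^4\rangle.
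$$

As $B\to\infty$, Eq. (A5) bounds this by $2\sigma^4+\lambda^2\sigma^2$ for the centered $\mathcal C$. For the centered $\mathcal Q$, the bound has the additional factor $e^{-4\gamma_0(u-v)}$. Splitting $\mathcal C$ into its mean and its fluctuation, and applying the Cauchy–Schwarz inequality, we get

$$
\|\mathcal C\mathcal Q\|\le\sigma\Big[\frac\Gamma2+\sqrt{2\sigma^2+\lambda^2}\Big]e^{-\gamma_0(u-v)}\le\sigma(\Gamma+\lambda)\,e^{-\gamma_0(u-v)}.
$$

The last step uses $2\sigma^2\le\lambda\Gamma$, which follows from Eq. (4). Equations (B1) and (A2) now give

$$
\|a(t)-z(t)\|\le\eta\,\sigma t.\tag{B2}
$$

**Proof of Eq. (12).** By Eq. (A1),

$$
\|z\|^2=\exp\int dN\,\big(\langle|e^{-\Phi}|^2\rangle-1\big),\qquad
\|\langle z\rangle\|^2=\exp\int dN\,\big(|\langle e^{-\Phi}\rangle|^2-1\big).
$$

Hence $\|\langle z\rangle\|/\|z\|=e^{-\Lambda/2}$. Furthermore, $1-|e^{-\Phi}|^2\le2\,\mathrm{Re}\,\Phi$, and (A3) gives $\int dN\,2\,\mathrm{Re}\langle\Phi\rangle\le\Gamma t$. So $\|z\|\ge e^{-\Gamma t/2}$.

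The run average is the orthogonal projection onto functions of the sample alone. Therefore $\arccos D$ and $\arccos e^{-\Lambda/2}$ are the angles that $a$ and $z$ make with this subspace. They differ by at most the angle between $a$ and $z$, which is at most $\arcsin(\|a-z\|/\|z\|)$. With Eq. (B2), this is Eq. (12).

**Proof of Eq. (13).** A variance is half the mean squared difference of two independent copies. For two such copies $\Phi$ and $\Phi'$,

$$
|e^{-\Phi}-e^{-\Phi'}|=|\Phi-\Phi'|\,\Big|\int_0^1e^{-y\Phi-(1-y)\Phi'}dy\Big|.
$$

The last factor lies between $1-\lambda t$ and $1$. This gives the upper bound and the first lower bound.

Comparing moduli gives $|e^{-\Phi}-e^{-\Phi'}|\ge e^{-\lambda t}|\mathrm{Re}(\Phi-\Phi')|$. As a function of $\Delta$, the difference $\Phi-\Phi'$ is the Fourier transform of a function supported on a half-line. Hence $\int d\Delta\,(\Phi-\Phi')^2=0$, so the real part carries exactly half of $\chi$. This gives the second lower bound.

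**Self-averaging.** By Eq. (A1), the relative sample variance of $\langle|z|^2\rangle$ is

$$
\exp\int dN\,\big(1-\langle|e^{-\Phi}|^2\rangle\big)^2-1.
$$

The integrand is at most $4|\langle\Phi\rangle|^2$, so Eq. (A5) bounds the exponent by $4\sigma_\mu^2t^2$. Finally, $\big||a|^2-|z|^2\big|\le2|a-z|$, and Eq. (B2) gives the bound stated in Sec. III B.

## Appendix C: Closed forms

**The adiabatic replacement.** Put $\theta(u,\tau)=\int_{u-\tau}^uf\,dv$, extending $f$ to negative times if necessary. Then

$$
\Phi=\frac{g^2}4\int_0^td\tau\,e^{-(\gamma+i\Delta)\tau}\int_\tau^tdu\,e^{i\theta(u,\tau)-i\int_{u-\tau}^ux\,dv}.\tag{C1}
$$

For general $f$, define $\Phi^{\rm ad}$ by three changes in (C1): replace $\int_{u-\tau}^ux\,dv$ by $\tau x(u)$, start the $u$ integral at $0$, and extend the $\tau$ integral to infinity.

The neglected phase is Lorentzian, with width at most $\int_0^\tau\alpha s\,ds=\alpha\tau^2/2$. It changes the phase factor by at most $\sqrt\alpha\,\tau$ in root mean square. The inner integral therefore changes by at most $\tau(1+t\sqrt\alpha)$, and Plancherel's theorem gives

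$$
\int dN\,\langle|\Phi-\Phi^{\rm ad}|^2\rangle\le2\gamma\sigma^2(1+t\sqrt\alpha)^2\int_0^\infty\tau^2e^{-2\gamma\tau}d\tau=\frac{\sigma^2(1+t\sqrt\alpha)^2}{2\gamma^2}.
$$

Since $\sqrt\chi$ is a seminorm of $\Phi$, this proves (14) for $\sqrt\chi$ and any $f$. For $f=0$ we also have $\mathrm{Re}\,\Phi^{\rm ad}\ge0$. The map $\Phi\mapsto e^{-\Phi}$ is a contraction on the right half-plane, so (14) holds for $\sqrt\Lambda$ too. We use $\Phi^{\rm ad}$ for the rest of this appendix.

**Derivation of Eq. (15).** For the Klauder–Anderson process, the covariance of $e^{-i\tau x(u)}$ at time separation $s$ is

$$
c_\tau(s)=e^{-2\mu\tau}\big[\exp(2\mu\tau e^{-Rs})-1\big].
$$

Plancherel's theorem gives

$$
\chi=2\gamma\sigma^2\int_0^\infty d\tau\,e^{-2\gamma\tau}\int_0^t\!\!\int_0^tdu\,du'\,e^{i\theta(u,\tau)-i\theta(u',\tau)}c_\tau(|u-u'|).\tag{C2}
$$

For $f=0$, the $\tau$ integral is

$$
2\gamma\int_0^\infty e^{-2\gamma\tau}c_\tau(s)\,d\tau=\frac\gamma{\gamma+\mu}\sum_{j\ge1}q^je^{-jRs}.
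$$

The double time integral of $e^{-jR|u-u'|}$ equals $2t/jR-2(1-e^{-jRt})/(jR)^2$. Summing over $j$ gives Eq. (15).

**Derivation of Eq. (16).** Write $\Lambda=\Lambda_0-\int dN\,|1-\langle e^{-\Phi}\rangle|^2$, with $\Lambda_0=\int dN\,\langle|1-e^{-\Phi}|^2\rangle$. Since $\langle e^{-\Phi}\rangle=e^{-\langle\Phi\rangle}$, the subtracted term is at most $\int dN\,|\langle\Phi\rangle|^2\le\sigma_\mu^2t^2$.

**Derivation of Eq. (17).** The function $\Phi$ is analytic in the lower half of the $\Delta$ plane and decays there as $1/\Delta$. Hence $\int d\Delta\,\Phi^j=0$ for $j\ge2$, while $\int d\Delta\,2\,\mathrm{Re}\,\Phi=\pi g^2t/2$. We use the identity

$$
|1-e^{-\Phi}|^2=2\,\mathrm{Re}(1-e^{-\Phi})-(1-|e^{-\Phi}|^2)
$$

and absorb $x(0)$ into $\Delta$. This gives

$$
\Lambda_0=\Gamma t-\int d\nu\,M(t),\qquad M(t)=\int d\Delta\,[1-w(\Delta,t)],
$$

where

$$
w(\Delta,t)=\Big\langle e^{-\int_0^tV(\Delta+L(u))\,du}\Big\rangle,\qquad V(\Delta)=\frac{g^2\gamma/2}{\gamma^2+\Delta^2}.
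$$

By the Markov property, $1-w(t)=\int_0^tT_u[Vw(t-u)]\,du$. The propagator $T_u$ of the flight multiplies Fourier transforms by $e^{-\alpha|k|u}$.

Let a tilde denote the Laplace transform in $t$, and let $\hat h(k)$ be the Fourier transform of $V\tilde w$. Then $1/p-\tilde w$ has the Fourier transform $\hat h/(p+\alpha|k|)$, and so $\tilde M=\hat h(0)/p$. Transforming the identity $(\gamma^2+\Delta^2)V\tilde w=g^2\gamma\tilde w/2$ gives

$$
(\gamma^2-\partial_k^2)\hat h=\frac{g^2\gamma}2\Big[\frac{2\pi\delta(k)}p-\frac{\hat h}{p+\alpha|k|}\Big],\tag{C3}
$$

where $\delta(k)$ is the Dirac function. The solution $\hat h$ is even and bounded, so $\hat h'(0^+)=-\pi g^2\gamma/2p$.

For $k>0$, put $\xi=2\gamma(k+p/\alpha)$. Equation (C3) becomes $\partial_\xi^2\hat h=(\tfrac14+\beta/\xi)\hat h$. Its bounded solution is proportional to $e^{-\xi/2}U(\beta,0,\xi)$. Since $\partial_\xi U(\beta,0,\xi)=-\beta U(\beta+1,1,\xi)$, we find $\hat h'(0^+)/\hat h(0)=-\gamma(1+Y)$. Therefore

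$$
\tilde M=\frac{\pi g^2}{2p^2(1+Y)},\tag{C4}
$$

which is Eq. (17).

**Derivation of Eq. (18).** At $\alpha=0$, Eq. (C3) has constant coefficients, and $1+Y=\sqrt{1+g^2/2\gamma p}$. Inverting (C4) gives

$$
M=\frac{\pi g^2t}{2}\,{}_1F_1\big(\tfrac12;2;-g^2t/2\gamma\big).
$$

In the standard ensemble, the weight $g^2d\nu$ gives $y=g^2/g_{\max}^2$ the normalized density $\tfrac32\sqrt{1-y}$. Its moments are $j!/(\tfrac52)_j$, and term-by-term integration yields Eq. (18). The large-$\kappa$ form follows from ${}_1F_1(\tfrac12;2;-y)\simeq2/\sqrt{\pi y}$.

**Derivation of Eq. (19).** As $\xi\to0$, we have $U(\beta+1,1,\xi)/U(\beta,0,\xi)=\ln(1/\xi)+O(1)$, uniformly for bounded $\beta$. Thus $Y\to2\beta\ell$ at fixed $pt$. Since $M$ is monotone, the continuity theorem for Laplace transforms gives Eq. (19).

## Appendix D: Optimal modulation

Equation (20) follows from (C1) and Plancherel's theorem, because $e^{-ix\tau}$ has variance $1-e^{-2\mu\tau}$. Put $m(\tau)=e^{-2\gamma\tau}(1-e^{-2\mu\tau})$. For a probability distribution $\rho$ with characteristic function $\hat\rho$, define

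$$
\mathcal F_\infty[\rho]=2\gamma\int_0^\infty m(\tau)\,|\hat\rho(\tau)|^2d\tau.
$$

**Reduction to a spectrum.** Subtracting the mean of $f$ leaves $|G|$ unchanged and does not increase the rms amplitude. After this subtraction, $\exp(i\int_0^uf\,dv)$ extends to a continuous function of period $t$. Its squared Fourier coefficients form a probability distribution $\rho$, whose second moment is at most $A^2$ by Parseval's identity.

The periodic autocorrelation of this function is $\hat\rho(\tau)$. It differs from $G(\tau)$ by at most $\tau/t$, where we set $G=0$ for $\tau>t$. The triangle inequality then gives

$$
\sqrt{\mathcal F}\ge\sqrt{\mathcal F_\infty[\rho]}-\frac1{\gamma t}.\tag{D1}
$$

**The extremal spectrum.** Let $A_*=\sqrt6A$, and on $|\omega|\le A_*$ define

$$
\rho_*(\omega)=\frac8{3\pi A_*}\Big(1-\frac{\omega^2}{A_*^2}\Big)^{3/2}.
$$

Its second moment is $A^2$, and $\hat\rho_*(\tau)=8J_2(A_*\tau)/(A_*\tau)^2$. With $y=|\omega|/A_*$, the tabulated integral 6.693.2 of Ref. [19] gives

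$$
\int_0^\infty\tau\,\hat\rho_*(\tau)\cos\omega\tau\,d\tau=\frac4{A_*^2}\Big[1-2y^2+2y\sqrt{(y^2-1)_+}\Big].
$$

The last term is nonnegative and vanishes on the support of $\rho_*$. Integrating against any $\rho$ with second moment at most $A^2$, we obtain

$$
\int_0^\infty\tau\,\hat\rho_*\,\mathrm{Re}\,\hat\rho\,d\tau\ \ge\ I\equiv\frac4{9A^2}=\int_0^\infty\tau\,\hat\rho_*^2\,d\tau.\tag{D2}
$$

**Proof of Eq. (21).** Since $\hat\rho_*=O((A\tau)^{-5/2})$, cutting the left side of (D2) at $\tau=T$ changes it by $I\cdot O((AT)^{-1/2})$. The Cauchy–Schwarz inequality then gives

$$
\int_0^T\tau|\hat\rho|^2d\tau\ge I\,\big[1-O((AT)^{-1/2})\big].
$$

On $[0,T]$ we have $m(\tau)\ge2\mu\tau\,e^{-2(\gamma+\mu)T}$. Choosing $T=(\gamma+\mu)^{-2/3}A^{-1/3}$ gives

$$
\mathcal F_\infty[\rho]\ge4\gamma\mu I\,\Big[1-O\Big(\big(\tfrac{\gamma+\mu}{A}\big)^{1/3}\Big)\Big].
$$

With (D1), this is Eq. (21).

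**Proof of Eq. (22).** The proposed sweep is the quantile function of $\rho_*$, evaluated at $u/t$. This function is uniformly continuous, so $G(\tau)\to\hat\rho_*(\tau)$ at fixed $\tau$ as $t\to\infty$. Dominated convergence and $m\le2\mu\tau$ give $\lim\mathcal F=\mathcal F_\infty[\rho_*]\le4\gamma\mu I$.

**Sinusoids.** For $f=A\cos\Omega u$, we have $G\to J_0(Z(\tau))$ as $t\to\infty$, with $Z=(2A/\Omega)\sin(\Omega\tau/2)$ and $|Z'|\le A$.

If $\Omega\ge\gamma$, then $Z$ has a zero in $[1/\gamma,(1+2\pi)/\gamma]$. Within a distance $1/A$ of this zero, $J_0^2(Z)>1/2$.

If $\Omega<\gamma$, then $Z$ increases on $[1/\gamma,2/\gamma]$. It starts at a value of order $A/\gamma$ and grows by the factor $2\cos(\Omega/2\gamma)>1.7$. Thus $\int J_0^2\,d\tau\ge A^{-1}\int J_0^2(Z)\,dZ$, and the last integral is bounded below by a positive constant for large $A$.

In both cases $m$ is bounded below on the interval used, so $\mathcal F\ge c/A$.

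**Proof of Eq. (23).** For the linear sweep, $\theta(u,\tau)-\theta(u',\tau)=\omega(u-u')$ with $\omega=2A\tau/t$. The double integral in (C2) is $2\int_0^\infty F(s)\cos\omega s\,ds$, where $F(s)=(t-s)_+\,c_\tau(s)$.

The function $F$ is convex and decreasing, with $|F'(0)|\le2\mu\tau(1+Rt)$. Two integrations by parts give

$$
2\int_0^\infty F\cos\omega s\,ds=\frac2{\omega^2}\int(1-\cos\omega s)\,dF'(s)\le\frac{4|F'(0)|}{\omega^2}.
$$

The same integral is also at most $t^2c_\tau(0)\le2\mu\tau t^2$. With $\tau_0=\sqrt{1+Rt}/A$, we therefore have

$$
\chi\le4\gamma\mu\,\sigma^2t^2\int_0^\infty e^{-2\gamma\tau}\,\tau\min\{1,\tau_0^2/\tau^2\}\,d\tau\le4\gamma\mu\,\sigma^2t^2\,\tau_0^2\Big[\frac12+E_1(2\gamma\tau_0)\Big].
$$

The bound $E_1(y)\le\ln(1+1/y)$ on the exponential integral, together with $\tau_0\ge1/A$, gives Eq. (23).
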